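\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\Qbar{\overline{\mathbb Q}}
\newcommand\hhat{\hat h}
\newcommand\cL{\mathcal L}
\newcommand\cA{\mathcal A}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Uniform boundedness by Galois conjugation}
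\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of rational points of small canonical height for a dynamical system by comparing it with one of its Galois conjugates. For rational maps on $\P^1$ over number fields of bounded degree, this proves the Morton--Silverman conjecture and the dynamical Lang conjecture in two cases. In the first, boundedly many primes of bad reduction have degree one in a suitable field of moduli, and the other bad primes are unrestricted. In the second, the height of the map is at most a fixed multiple of the logarithmic discriminant of that field. We prove the analogue of the second case, for the torsion and Lang--Silverman conjectures, for simple abelian varieties of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This article uses interpolation determinants on $\P^1\times\P^1$ to prove new cases of the uniform boundedness conjectures of arithmetic dynamics. Let $f$ be a rational map of degree $d\ge2$ over a number field $K$. Write $\hhat_f$ for its canonical height and $h_M(f)$ for its height in the moduli space $M_d$. One expects that
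\begin{equation}\label{goal}
\big|\{x\in\P^1(K):\ \hhat_f(x)\le b\,(1+h_M(f))\}\big|\le B,
\end{equation}
with $b>0$ and $B$ depending only on $d$ and $[K:\Q]$. This contains the conjecture of Morton and Silverman \cite{MoS} on the number of rational preperiodic points. Applied to an orbit, it also gives $\hhat_f(x)\ge b\,d^{-B}(1+h_M(f))$ for every other $x\in\P^1(K)$, which is the dynamical Lang conjecture for the moduli height.

Two maps $f,g$ of degree $d$ are \emph{intertwined} if some irreducible curve in $\P^1\times\P^1$, dominating both factors, is periodic under $(f,g)$. Composing correspondences shows that this is an equivalence relation. Let $K_f\subset K$ be the fixed field of the group of those $\sigma\in\Gal(\Qbar/\Q)$ for which $\sigma f$ is intertwined with $f$. For $f(z)=z^2+c$, it is $\Q(c)$. A finite place $v\mid p$ of $K$ is \emph{bad} if $f$ does not have potentially good reduction at $v$. It has \emph{degree one} if the completion of $K_f$ at $v$ is $\Q_p$.

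\begin{theorem}\label{main}
Given $d\ge2$ and $N,s\ge1$, there exist $B$ and $b>0$ such that \eqref{goal} holds for every $f\in K(z)$ of degree $d$, with $[K:\Q]\le N$, that satisfies one of the following conditions:
\begin{enumerate}
\item at most $s$ of the bad places of $f$ have degree one;
\item $h_M(f)\le s\log|\disc K_f|$.
\end{enumerate}
\end{theorem}

\noindent
Neither condition limits the number of bad places. For an abelian variety $A$ over $K$, define $K_A$ in the same way, with ``intertwined'' replaced by ``isogenous over $\Qbar$''.

\begin{cor}\label{examples}
Given $N,s\ge 1$, there exist $B$ and $b>0$ such that the following hold whenever $[K:\Q]\le N$.
\begin{enumerate}
\item Let $c\in K$. Suppose that $c$ is integral at all but $s$ of the primes of $\Q(c)$ of local degree one, or that $h(c)\le s\log|\disc\Q(c)|$. Then $z^2+c$ has at most $B$ preperiodic points in $K$, and all its other points in $K$ have canonical height at least $b(1+h(c))$.
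\item Let $E/K$ be an elliptic curve whose invariant $j$ is integral at all but $s$ of the finite places where $K_E$ has local degree one. Then $\hhat_E(P)\ge b(1+h(j))$ for all non-torsion $P\in E(K)$.
\end{enumerate}
\end{cor}

For example, a single bound covers all $c=\alpha/q$ with $\alpha\in\Z[i]\setminus\Z$ and $q$ any product of powers of primes congruent to $3$ modulo $4$. For fixed $s$, a single bound covers all $c=(a+\sqrt m)/q$ with $m\neq 1$ squarefree and integers $|a|,|q|\le|m|^s$.

\begin{remark}
These results fall short of the full conjectures. They say nothing new when $K_f=\Q$, and over a fixed number field they do not cover a typical map. They show that a sequence of counterexamples must resemble a sequence defined over $\Q$: the discriminant of $K_f$ is negligible against the height, and nearly all of the height comes from primes of degree one.
\end{remark}

Bounds that depend on the \emph{total} number of bad places are due to Silverman \cite{Si81} for elliptic curves, to Benedetto \cite{Be07} and Ingram \cite{In} for polynomials, and to Yap \cite{Ya} for rational maps. Looper \cite{Lo} obtained uniform bounds for unicritical polynomials from $abc$-type conjectures. R.~Zhang \cite{Zh} recently proved the Morton--Silverman conjecture for $z^d+c$ with $d\ge4$ over each fixed number field, and for $d=3$ over fields not containing $\sqrt{-3}$. His bounds are not uniform in the degree of the field, and the case $d=2$ remains open.

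For elliptic curves, torsion is uniformly bounded by Merel's theorem \cite{Me}, and Hindry and Silverman \cite{HS} proved Lang's conjecture when the Szpiro ratio is bounded. In higher dimension, the torsion and Lang--Silverman conjectures were proved over function fields of characteristic zero by Looper and Yap \cite{LY} and by Gao and Gu \cite{GG}. They are open over number fields. Our next theorem has the shape of the Hindry--Silverman bound, with a discriminant in place of the conductor. Let $h(A)$ be the maximum of $1$ and the stable Faltings height, and set
$$\nu(A)=\log|\disc K_A|+\sum_p\log p .$$
The sum runs over the primes $p$ lying under a place of $K$ at which $A$ does not have potentially good reduction and $K_A$ has local degree greater than one.

\begin{theorem}\label{abelian}
Given $g$ and $N$, there exist $B$ and $b>0$ with the following property. Let $A$ be a geometrically simple, principally polarized abelian variety of dimension $g$ over $K$, with $[K:\Q]\le N$ and $K_A\ne\Q$. Put $\rho=1+h(A)/\nu(A)$. Then
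$$\big|\{P\in A(K):\ \hhat(P)\le b\,\nu(A)\}\big|\le B\rho^{2g}.$$
In particular $|A(K)_{\rm tors}|\le B\rho^{2g}$, and $\hhat(P)\gg_{g,N}\rho^{-4g-1}h(A)$ for all non-torsion $P\in A(K)$.
\end{theorem}

The method also applies over fields of infinite degree. Let $\Q^{\rm cm}$ be the compositum of all CM fields. It contains every cyclotomic field.

\begin{theorem}\label{cm}
There are absolute constants $B$ and $H$ such that $z^2+c$ has at most $B$ preperiodic points in $\Q^{\rm cm}$, for every non-real algebraic integer $c\in\Q^{\rm cm}$ with $h(c)\ge H$.
\end{theorem}

\noindent
For cyclotomic preperiodic points of a single such polynomial, finiteness is due to Dvornicich and Zannier \cite{DZ}.

Our starting point is the work of DeMarco, Krieger and Ye \cite{DKY}. They bounded the number of common small points of two Legendre Latt\`es maps by comparing upper and lower estimates that grow linearly with the height of the parameters. Ji and Yap \cite{JY} have since bounded the number of common preperiodic points of arbitrary pairs of rational maps. We study a pair $(f,\sigma f)$ of Galois conjugates. A small rational point $x$ of $f$ need not be small for $\sigma f$, but $(x,\sigma x)$ is small for the product map. At a place $v$ fixed by $\sigma$, such pairs are far from equidistributed:
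\begin{itemize}
\item If $v$ is bad, then $x$ and $\sigma x$ lie in corresponding pieces of the two Julia sets, so the pairs avoid a definite part of the product.
\item If $f$ has good reduction and $\sigma$ lies in the inertia group, then the pairs reduce to the diagonal.
\end{itemize}
Either way, an interpolation determinant of bidegree about $(D,D)$ gains a factor exponential in $D^3$. The total loss at all places is exponential only in $D^2\log D$ times the height. So the determinant vanishes, and the pairs lie on a curve of bounded degree.

To state the resulting theorem, let $L/\Q$ be a finite Galois extension, $\sigma\in\Gal(L/\Q)$, and $f\in L(z)$. Let $m_v(f)\ge0$ be the minimal resultant of \S\ref{resultants}, put $r_v=[L_v:\Q_v]/[L:\Q]$, and let $\pi_v$ be a uniformizer at a finite place $v$. Set
$$\nu_\sigma(f)=\sum_{\sigma v=v}r_v\,m_v(f)+\sum_{v\in G_\sigma}r_v\log|\pi_v|_v^{-1}.$$
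Here $G_\sigma$ is the set of finite places $v$ such that $\sigma$ lies in the inertia group at $v$ and some $\mathrm{PGL}_2(L_v)$-conjugate of $f$ has good reduction. Write $h(f)$ for the projective height of the coefficients of $f$.

\begin{theorem}\label{master}
Given $d\ge2$ and $\rho\ge1$, there exist $B$, $H$ and $b>0$, independent of $L$, with the following property. If $f\in L(z)$ has degree $d$, is not intertwined with $\sigma f$, and satisfies $H\le h(f)\le\rho\,\nu_\sigma(f)$, then
$$\big|\{x\in\P^1(L):\ \hhat_f(x)\le b\,h(f)\}\big|\le B.$$
\end{theorem}

Several ingredients have earlier sources. The determinant method follows Bombieri and Pila \cite{BP}, and bases built from iterates were used by Baker \cite{Ba}. Congruences coming from inertia are the basis of the height bound of Amoroso and Dvornicich \cite{AD}. Silverman \cite{Si84} bounded heights from below by discriminants. For canonical heights, his inequality is useful only when the logarithmic discriminant exceeds a large multiple of the height of the map, whereas here any fixed ratio is allowed.

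\medskip\noindent
{\bf Outline of the paper.} Section \ref{background} sets up the determinants. Sections \ref{nonarch} and \ref{arch} contain the local estimates. We prove Theorem \ref{master} in Section \ref{masterproof}, and deduce Theorems \ref{main} and \ref{cm} and Corollary \ref{examples} in Section \ref{mainproof}. Theorem \ref{abelian} is proved in Section \ref{abelianproof}.

\section{Heights, resultants, and determinants}\label{background}

Absolute values on a number field $L$ extend the usual ones on $\Q$, so that the product formula holds with the weights $r_v$. The norm $\|\cdot\|$ of a vector or a form is the maximum of the absolute values of its coefficients. In Sections \ref{background}--\ref{masterproof}, implied constants depend only on $d$ unless we say otherwise.

\subsection{Resultants}\label{resultants}
Let $F=(F_0,F_1)$ be a homogeneous lift of $f$. Put
$$\res_v(f)=-\log\frac{|\Res F|_v}{\|F\|_v^{2d}}.$$
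This is nonnegative at finite places and bounded below at infinite places. Its weighted sum is $2d\,h(f)$, so
\begin{equation}\label{ressum}
\sum_v r_v\,|\res_v(f)|\ll 1+h(f).
\end{equation}
If $v$ is finite and $\|F\|_v=\|x\|_v=1$, then
\begin{equation}\label{nullstellensatz}
e^{-\res_v(f)}\le\|F(x)\|_v\le1.
\end{equation}
At infinite places the same holds up to constant factors.

Let $m_v(f)$ be the maximum of $0$ and the infimum of $\res_v$ over all $\mathrm{PGL}_2(\C_v)$-conjugates of $f$. We use the same definitions over any algebraically closed valued field. For finite $v$, Rumely \cite{Ru} showed that the infimum is attained over an extension of $L_v$ of degree at most $(d+1)^2$. Thus $v$ is bad exactly when $m_v(f)>0$, and in that case
\begin{equation}\label{discrete}
m_v(f)\gg\log|\pi_v|_v^{-1}.
\end{equation}

The variety $M_d$ is affine \cite{Si12}. Its coordinate ring is generated by finitely many invariants $I_j=P_j(F)/(\Res F)^k$, with $P_j$ integral and homogeneous of degree $2dk$. We take $h_M(f)=h(1:I_1:I_2:\cdots)$. Evaluating the $I_j$ on conjugates of $f$ shows that $\log^+|I_j(f)|_v\ll m_v(f)$ at finite places, and that $\log^+|I_j(f)|_v\ll 1+m_v(f)$ at infinite places. Hence
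\begin{equation}\label{moduli}
h_M(f)\ll1+\sum_v r_v\,m_v(f).
\end{equation}

\subsection{A basis adapted to the map}
Fix $n\ge1$ and put $D=d^n$. Let $V$ be the space of binary forms of degree $D-1$. Write $F^i=(F^i_0,F^i_1)$ for the $i$th iterate, and define
$$e_a=\prod_{i=0}^{n-1}(F^i_0)^{a_i}(F^i_1)^{d-1-a_i},\qquad a\in\{0,\dots,d-1\}^n.$$
Over any field $k$, the elements $1,z,\dots,z^{d-1}$ form a basis of $k(z)$ over $k(f(z))$. By induction on $n$, the $e_a$ therefore form a basis of $V$. For $x\in\P^1$, let $e(x)=(e_a(x))_a\in\P^{D-1}$. On a lift of $x$ we have
$$\max_a|e_a(x)|=W(x):=\prod_{i=0}^{n-1}\|F^i(x)\|^{d-1}.$$
Since $|h-\hhat_f|\ll1+h(f)$ \cite{CS}, it follows that
\begin{equation}\label{heighte}
h(e(x))=(d-1)\sum_{i<n}h(f^i(x))\le D\,\hhat_f(x)+O\big(n(1+h(f))\big).
\end{equation}

\subsection{Determinants}
For points $y_1,\dots,y_R\in\P^{R-1}(\C_v)$, define
$$\omega_v(y_1,\dots,y_R)=-\log\frac{|\det(y_1,\dots,y_R)|_v}{\|y_1\|_v\cdots\|y_R\|_v}.$$
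This is nonnegative at finite places, and at least $-R\log R$ at infinite places. If the $y_k$ are defined over $L$ and linearly independent, the product formula gives
\begin{equation}\label{product}
\sum_v r_v\,\omega_v(y_1,\dots,y_R)=\sum_kh(y_k).
\end{equation}

We bound $\omega_v$ from below by the following observation.

\begin{lemma}\label{linear}
Let $\Omega$ be a non-archimedean field, and let $\ell_1,\dots,\ell_R$ be linear forms of norm at most $1$ on $\Omega^R$. Suppose that all of them have norm at most $\eps$ on a subspace $S$. Then $|\det(\ell_1,\dots,\ell_R)|\le\eps^{\dim S}$.
\end{lemma}

\begin{proof}
Let $O$ be the valuation ring. The module $S\cap O^R$ is a direct summand of $O^R$. Compute the determinant in a basis of $O^R$ that extends a basis of this summand.
\end{proof}

The same choice of bases gives a further fact. Suppose that $\ell$ and $\ell'$ have norm at most $1$ on $V$ and $V'$, and norm at most $\eps$ on subspaces $S$ and $S'$. Then $\ell\otimes\ell'$ has norm at most $\eps$ on $S\otimes V'+V\otimes S'$. The codimension of this subspace is the \emph{product} of the codimensions of $S$ and $S'$.

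\section{Non-archimedean determinants}\label{nonarch}

In this section, $\Omega$ is a complete, algebraically closed, nontrivially valued non-archimedean field, and $f\in\Omega(z)$. We omit $v$ from the notation.

\begin{prop}\label{bad}
There is $c_0=c_0(d)>0$ such that the following hold when $D\ge128d$.
\begin{enumerate}
\item Any list of $4D$ points of $\P^1(\Omega)$ contains a sublist $x_1,\dots,x_D$ with
$$\omega\big(e(x_1),\dots,e(x_D)\big)\ge c_0D^2m(f).$$
\item Let $\sigma$ be an isometric automorphism of $\Omega$. For any $x_1,\dots,x_{D^2}\in\P^1(\Omega)$,
$$\omega\big((e(x_k)\otimes\sigma e(x_k))_k\big)\ge c_0D^3m(f).$$
\end{enumerate}
\end{prop}

We work on the Berkovich line \cite{BR}, with Gauss point $\zeta_G$. Give $V$ the norm for which the $e_a$ are orthonormal, so that $|s|\le\|s\|\,W$ everywhere for $s\in V$. The function $\log(|s|/W)$ has Laplacian $\operatorname{div}(s)-\mu_n$, where
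$$\mu_n=(d-1)\sum_{i<n}(f^i)^*\delta_{\zeta_G}.$$
The measure $\mu_n$ has mass $D-1$ and is supported on finitely many points of type II. It satisfies
\begin{equation}\label{mu}
\mu_n\ge\mu_{n-1}\qquad\text{and}\qquad\mu_n\ge f^*\mu_{n-1}.
\end{equation}

\subsection{Forms that are small on a disk}

\begin{lemma}\label{disk}
Let $z$ be any coordinate on $\P^1$, let $U=\{|z|<r\}$ with $r\in|\Omega^\times|$, and let $j\ge0$. There is a subspace $S\subset V$ of codimension at most $\mu_n(U)+j$ such that
$$|s(x)|\le(|z(x)|/r)^j\,\|s\|\,W(x)\qquad\text{for all }s\in S\text{ and }x\in U.$$
\end{lemma}

\begin{proof}
Let $\xi$ be the boundary point of $U$. Choose $t\in\Omega$ with $|t|\le1$, and put
$$G=\prod_{i<n}(F^i_0-tF^i_1)^{d-1}\in V.$$
Then $|G|\le W$, with equality at every point whose first $n$ iterates avoid the residue disk of $t$. If $t$ avoids finitely many residue classes, equality therefore holds on a short segment leading from $\xi$ into $U$. The Laplacian of $\log(|G|/W)$ then has total mass zero on $U$. So $G$ has exactly $\mu_n(U)$ zeros in $U$.

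Let $S$ consist of the $s$ for which $s/G$ has no pole in $U$ and vanishes to order at least $j$ at $z=0$. For such $s$ we have $|s/G|(\xi)\le\|s\|$. The Schwarz lemma gives $|s/G|(x)\le(|z(x)|/r)^j\|s\|$, and $|G(x)|\le W(x)$.
\end{proof}

\subsection{An annulus that divides the mass}

\begin{lemma}\label{annulus}
Suppose $m=m(f)>0$ and $D\ge2d$, and put $\kappa=m/(4d^2)$. There is a coordinate $z$ such that
$$\mu_n(\{|z|\le e^{-\kappa}\})\ge\frac D{4d}\qquad\text{and}\qquad\mu_n(\{|z|<1\})\le\frac D2.$$
\end{lemma}

\begin{proof}
Choose a type II point $\zeta$ such that each component of its complement has $\mu_n$-mass at most $D/2$. Change coordinates so that $\zeta$ becomes the Gauss point. From now on we use only \eqref{mu} and the fact that $\mu_{n-1}$ has mass $D/d-1\ge D/(2d)$. It suffices to find a closed disk of chordal radius at most $e^{-\kappa}$ and mass at least $D/(4d)$, since its center can be moved to $0$ without moving $\zeta$.

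Let $F$ be a lift of norm $1$ in the new coordinate, so that $|\Res F|\le e^{-m}$. Let $t$ be the hyperbolic distance from $\zeta$ to $f(\zeta)$. A form of degree $d$ and norm $1$ is a product of linear forms of norm $1$. So if its value at a unit vector $x$ has size at most $\eps$, it has a root within chordal distance $\eps^{1/d}$ of $x$.

\smallskip\noindent{\bf Case (1):} $t\le m/(2d)$. Choose a matrix $A$ with $\|A\|=1$ and $|\det A|=e^{-t}$ that sends $f(\zeta)$ to $\zeta$. Let $G$ be a lift of $A\circ f$ of norm $1$. Since $\|A\circ F\|\ge e^{-t}$, we have
$$|\Res G|\le e^{dt-m}\le e^{-m/2}.$$
Hence some root $\alpha$ of $G_0$, of norm $1$, satisfies $\|G(\alpha)\|\le e^{-m/(2d)}$. The map $A\circ f$ fixes $\zeta$, so its reduction is nonconstant. Thus $w_1G_0-w_0G_1$ has norm $1$ for every unit vector $w$, and it has a root within $e^{-m/(2d^2)}$ of $\alpha$. It follows that $f$ maps the closed disk of this radius about $\alpha$ onto the whole line. By \eqref{mu}, the disk has mass at least $D/(2d)$.

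\smallskip\noindent{\bf Case (2):} $t>m/(2d)$. After a change of coordinate fixing $\zeta$, the point $f(\zeta)$ corresponds to the disk $\{|z|\le e^{-t}\}$. Then $\|F_0\|=e^{-t}$ and $\|F_1\|=1$. If $\Delta=\{|z|\le e^{-t/2}\}$ has $\mu_{n-1}$-mass at least $D/(4d)$, we are done. Otherwise its complement has $\mu_{n-1}$-mass at least $D/(4d)$, so the preimage of the complement has $\mu_n$-mass at least $D/4$. On this preimage, $|F_1(x)|<e^{-t/2}$ for unit vectors $x$. The preimage is therefore covered by $d$ closed disks of radius $e^{-t/(2d)}\le e^{-\kappa}$. One of them has mass at least $D/(4d)$.
\end{proof}

\subsection{Proof of Proposition \ref{bad}}
We may assume $m(f)>0$. Take the coordinate $z$ of Lemma \ref{annulus}, and put
$$\delta=\frac1{4d},\qquad\eta=\frac\delta{16},\qquad J=\frac4\delta,\qquad j=\lfloor\eta D\rfloor\ge\frac{\eta D}2.$$
Divide $\{e^{-\kappa}<|z|<1\}$ into $J$ open annuli of equal modulus. One of them, say $\{r_1<|z|<r_2\}$, contains at most a fraction $1/J$ of the given points. Call these points \emph{exceptional}. Choose $r\in|\Omega^\times|$ with $r/r_1$ and $r_2/r$ both at least $e^{\kappa/(3J)}$. Set
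$$U_1=\{|z|<r\},\qquad U_2=\{|1/z|<1/r\},\qquad\eps=e^{-j\kappa/(3J)}.$$
We have $\mu_n(U_1)=\alpha D$ with $\delta\le\alpha\le1/2$, and $\mu_n(U_2)\le(1-\alpha)D$.

Let $\ell_x$ be evaluation at $x$ on $V$, scaled to have norm $1$. Its coordinate vector is a lift of $e(x)$. Lemma \ref{disk} gives subspaces $S_1$ and $S_2$, of codimension at most $(\alpha+\eta)D$ and $(1-\alpha+\eta)D$, such that $\ell_x$ has norm at most $\eps$ on $S_i$ for each non-exceptional $x\in U_i$.

In (1), one of the disks $U_i$ contains at least $D$ non-exceptional points. We have $\dim S_i\ge\delta D/2$. Lemma \ref{linear} gives $\omega\ge\frac12\delta D\log(1/\eps)\gg D^2m(f)$.

In (2), consider the subspace of $V\otimes V$ obtained by intersecting
$$S_1\otimes V+V\otimes\sigma S_1,\qquad S_2\otimes V+V\otimes\sigma S_2,$$
and the kernels of $\ell_x\otimes\sigma\ell_x$ for the exceptional $x$. Here $\sigma$ acts on coordinates in the basis $e_a$. Every $\ell_{x_k}\otimes\sigma\ell_{x_k}$ has norm at most $\eps$ on this subspace. Its codimension, divided by $D^2$, is at most
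$$(\alpha+\eta)^2+(1-\alpha+\eta)^2+\frac1J\le1-\delta+4\eta+\frac1J=1-\frac\delta2.$$
Lemma \ref{linear} gives $\omega\ge\frac12\delta D^2\log(1/\eps)\gg D^3m(f)$. \qed

\subsection{Good reduction and inertia}

\begin{prop}\label{good}
Let $k$ be a finite extension of $\Q_p$ with uniformizer $\pi$, and let $\sigma$ be an automorphism of $k$ acting trivially on the residue field. Suppose that some $\mathrm{PGL}_2(k)$-conjugate of $f\in k(z)$ has good reduction. Then, for any $x_1,\dots,x_{D^2}\in\P^1(k)$,
$$\omega\big((e(x_i)\otimes\sigma e(x_i))_i\big)\ge\frac{D^3}{12}\log|\pi|^{-1}-2nD^2\res(f).$$
\end{prop}

\begin{proof}
First suppose that $f$ itself has good reduction, and take $\|F\|=1$. The $e_a$ remain a basis modulo $\pi$, so the norm on $V$ is the usual norm on coefficients. Identify $V\otimes V$ with the forms of bidegree $(D-1,D-1)$, by $e_a\otimes e_b\mapsto e_a(X)\,(\sigma e_b)(Y)$. The linear forms in question are then the evaluations at $(x,\sigma x)$, with $x\in k^2$ a unit vector. We have $|x_0\,\sigma x_1-x_1\,\sigma x_0|\le|\pi|$. Put $j=\lfloor D/2\rfloor\ge D/3$. The multiples of $(X_0Y_1-X_1Y_0)^j$ form a subspace of dimension at least $D^2/4$. By Gauss's lemma, the evaluations have norm at most $|\pi|^j$ on it. Lemma \ref{linear} gives the bound, with no error term.

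In general, let $f'=AfA^{-1}$ have good reduction, with lift $F'$ of norm $1$. Write $A=U\operatorname{diag}(1,a)U'$ up to a scalar, where $U$ and $U'$ are invertible over the valuation ring and $|a|\le1$. The lift $A^{-1}F'A$ of $f$ has norm at least $1$ at the unit vector $U'^{-1}(1,0)$. It has norm at most $|a|^{d-1}$ at $U'^{-1}(0,1)$. So \eqref{nullstellensatz} gives $|a|^{d-1}\ge e^{-\res(f)}$.

If $e'$ is the map attached to $f'$, then $e'(Ax)=Me(x)$ with $M=(\operatorname{Sym}^{d-1}A)^{\otimes n}$. The matrix $T=M\otimes\sigma M$ satisfies $\log(\|T\|\,\|T^{-1}\|)\le2n\res(f)$. Applying $T$ to $D^2$ vectors changes $\omega$ by at most $D^2$ times this quantity.
\end{proof}

\section{Archimedean places and the Robinson field}\label{arch}

We transfer Proposition \ref{bad} to $\C$ by degeneration, using the ultraproduct technique of Luo \cite{Luo} and Favre--Gong \cite{FG}.

\begin{prop}\label{complex}
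Fix $d$ and $n$ with $D\ge128d$. There is a constant $C(n)$ such that both parts of Proposition \ref{bad} hold over $\C$, with $\sigma$ complex conjugation, once $\res(f)+C(n)$ is subtracted from their right-hand sides.
\end{prop}

\begin{proof}
Suppose that one part fails. For each $k\ge1$, take a counterexample $f_k$, with its list of points, to the statement with $C(n)=k$. Put $R_k=\res(f_k)$. Since $\omega$ is bounded below and $m(f_k)\le\max(0,R_k)$, we have $R_k\to\infty$.

Fix a nonprincipal ultrafilter and take all limits along it. Put $|(z_k)|=\lim|z_k|^{1/R_k}$ for a complex sequence $(z_k)$. Let $\Omega$ be the ring of sequences for which this limit is finite, modulo those for which it is zero. Then $\Omega$ is a complete, algebraically closed non-archimedean field. Complex conjugation induces an isometric automorphism of it.

Lifts of the $f_k$ of norm $1$ define a pair of forms over $\Omega$ whose resultant has absolute value $e^{-1}$. Hence they define a map $f_\infty$ of degree $d$. Every conjugate of $f_\infty$ is a limit of conjugates of the $f_k$, so
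$$m(f_\infty)\ge\lim m(f_k)/R_k.$$
The lists define a list in $\P^1(\Omega)$. By \eqref{nullstellensatz}, the vectors $e(x)$ attached to unit vectors $x$ have norm $e^{O_n(R_k)}$. So for each sublist of the relevant length, the value of $\omega$ over $\Omega$ is the limit of $\omega/R_k$ over $\C$.

By the choice of the counterexamples, this limit is at most $c_0D^im(f_\infty)-1$, where $i=2$ for part (1) and $i=3$ for part (2). This contradicts Proposition \ref{bad}.
\end{proof}

\section{Proof of Theorem \ref{master}}\label{masterproof}

Write $h=h(f)$, and assume $h\ge H\ge1$. Note that $\sigma\ne1$, since $f$ is intertwined with itself.

\subsection{The conjugate pairs lie on a curve}
Let $x_1,\dots,x_{D^2}\in\P^1(L)$ have canonical height at most $\theta$. Suppose that the vectors $y_k=e(x_k)\otimes\sigma e(x_k)$ are linearly independent. By \eqref{heighte} and \eqref{product},
$$\sum_vr_v\,\omega_v(y_1,\dots,y_{D^2})\le2D^3\theta+O(nD^2h).$$

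At a finite place with $\sigma v=v$, the automorphism $\sigma$ extends to an isometry of $\C_v$. At an infinite place with $\sigma v=v$, it acts as complex conjugation. We use Proposition \ref{good} at the places of $G_\sigma$, where $m_v(f)=0$. We use part (2) of Proposition \ref{bad} or \ref{complex} at the other places fixed by $\sigma$, and the trivial bound elsewhere. With \eqref{ressum} and $c_1=\min(c_0,1/12)$, this gives
$$\sum_vr_v\,\omega_v(y_1,\dots,y_{D^2})\ge c_1D^3\nu_\sigma(f)-O(nD^2h)-C(n).$$
Since $\nu_\sigma(f)\ge h/\rho$, the two estimates yield
$$2\theta\ge\Big(\frac{c_1}\rho-O\Big(\frac nD\Big)\Big)h-C(n).$$

Fix $n$ in terms of $d$ and $\rho$, and then fix $H$, so that the right-hand side exceeds $c_1h/(2\rho)$. Put $\theta=c_1h/(4\rho)$. Then the vectors $e(x)\otimes\sigma e(x)$, for $x\in\P^1(L)$ with $\hhat_f(x)\le\theta$, lie in a hyperplane. Both $(e_a)$ and $(\sigma e_a)$ are bases of $V$. So all the corresponding pairs $(x,\sigma x)$ lie on a curve $Z$ of bidegree $(D-1,D-1)$.

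\subsection{Counting the pairs}
Let $\Phi=(f,\sigma f)$, and put
$$Y=\bigcap_{i=0}^{2D}\Phi^{-i}(Z).$$
We have $\Phi(x,\sigma x)=(f(x),\sigma(f(x)))$. So $Y$ contains $(x,\sigma x)$ whenever $\hhat_f(x)\le d^{-2D}\theta$. By B\'ezout's theorem, the number of irreducible components of $Y$ is bounded in terms of $d$ and $D$.

Let $C\subset Y$ be an irreducible curve. The $2D+1$ curves $\Phi^i(C)$, for $0\le i\le2D$, are components of $Z$, and $Z$ has at most $2D-2$ components. Hence one of them is periodic. Since $f$ and $\sigma f$ are not intertwined, that curve is a fiber of a projection, and then so is $C$. A fiber contains at most one pair $(x,\sigma x)$. The number of pairs in $Y$ is therefore at most the number of components of $Y$. This proves the theorem, with $b=c_1d^{-2D}/(4\rho)$. \qed

\section{Proof of Theorems \ref{main} and \ref{cm}}\label{mainproof}

\subsection{A single dominant place}
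The next statement is the usual pigeonhole argument at one place; compare \cite{Be07,In,Ya}.

\begin{lemma}\label{oneplace}
Given $d$ and $\rho$, there exist $B$, $H$ and $b>0$ such that the conclusion of Theorem \ref{master} holds whenever $H\le h(f)\le\rho\,r_vm_v(f)$ for some place $v$ of $L$.
\end{lemma}

\begin{proof}
Take $4D$ distinct points of canonical height at most $\theta$. Select $D$ of them by part (1) of Proposition \ref{bad} or \ref{complex} at $v$. Their images under $e$ are independent, because a nonzero form in $V$ has at most $D-1$ roots. So \eqref{ressum}, \eqref{heighte} and \eqref{product} give
$$c_0D^2h(f)/\rho\le D^2\theta+O(nD\,h(f))+C(n).$$
Choosing $n$ and then $H$ large, we get $\theta\ge c_0h(f)/(2\rho)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Implied constants may now depend on $d$, $N$ and $s$. We first make two normalizations.

By Noetherian induction, the space of degree $d$ maps has a constructible subset, defined over $\Q$, that maps onto $M_d$ with finite fibers. Heights on this subset are comparable to heights on $M_d$; see also \cite{Si12}. We may therefore replace $f$ by a conjugate with
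$$1+h(f)\asymp1+h_M(f).$$
Automorphism groups of degree $d$ maps have bounded order. So this conjugate and the conjugating map are defined over an extension of $K$ of bounded degree. The field $K_f$ is unchanged.

Let $L$ be a Galois extension of $\Q$ of bounded degree that contains this extension and the points of $f^{-2}(\Fix f)$. If $f$ has potentially good reduction at a finite place $v$ of $L$, then some $\mathrm{PGL}_2(L)$-conjugate has good reduction there (compare \cite{Be14}). To see this, let $\bar f$ be the reduction in a good coordinate. It suffices to show that $\bar f^{-2}(\Fix\bar f)$ has at least three points, since lifts of these can be moved to $0,1,\infty$. If it had at most two, the chain
$$\Fix\bar f\subset\bar f^{-1}(\Fix\bar f)\subset\bar f^{-2}(\Fix\bar f)$$
would be constant, because $\bar f$ permutes any finite totally invariant set. Every fixed point would then be totally ramified, hence simple. So there would be $d+1\ge3$ fixed points, a contradiction.

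If $h(f)$ is bounded, the theorem follows from Northcott's theorem. We therefore assume that $h=h(f)$ is large. Let $\Sigma=\Gal(L/\Q)\setminus\Gal(L/K_f)$. For $\sigma\in\Sigma$, the maps $f$ and $\sigma f$ are not intertwined. Since $|\Sigma|\ll1$, Theorem \ref{master} applies as soon as
\begin{equation}\label{enough}
\sum_{\sigma\in\Sigma}\nu_\sigma(f)\gg h.
\end{equation}

Assume condition (1). By \eqref{moduli}, $\sum_vr_vm_v(f)\gg h$. The infinite places of $L$ and its bad places of degree one are bounded in number. If they carry half of this sum, then Lemma \ref{oneplace} finishes the proof. Otherwise half of the sum comes from finite places where $K_f$ has local degree greater than one. The decomposition group of each such place meets $\Sigma$, and \eqref{enough} follows.

Assume condition (2). As $[K_f:\Q]$ is bounded, so is the exponent of each prime in $\disc K_f$. Hence $\sum\log p\gg h$, where the sum is over the primes ramified in $K_f$. Each such $p$ lies under a place $v$ of $L$ whose inertia group contains some $\sigma\in\Sigma$. If $v$ is bad, then $m_v(f)\gg\log p$ by \eqref{discrete}. If not, then $v\in G_\sigma$ by the choice of $L$. In both cases $v$ contributes $\gg\log p$ to $\nu_\sigma(f)$, and \eqref{enough} follows. \qed

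\subsection{Proof of Corollary \ref{examples}}
Put $f_c(z)=z^2+c$. The classification of invariant curves for split polynomial maps \cite{MeS,GNY} shows that $f_c$ and $f_{c'}$ are not intertwined when $c\ne c'$ and $c,c'\notin\{0,-2\}$. Hence $K_{f_c}=\Q(c)$. The map $f_c$ has good reduction wherever $c$ is integral. The second elementary symmetric function of its fixed-point multipliers is $4c$, and this is a regular function on $M_2$. So $1+h_M(f_c)\asymp1+h(c)$, and part (1) follows from Theorem \ref{main}.

For part (2), let $f$ be the Latt\`es map induced by multiplication by $2$ on $E$. Then $\hhat_f(x(P))=2\hhat_E(P)$ and $1+h_M(f)\asymp1+h(j)$. The map $f$ has potentially good reduction wherever $j$ is integral; see \cite[\S2]{DKY}. A curve that intertwines $f$ with $\sigma f$ lifts to a curve in $E\times\sigma E$ that is preperiodic under multiplication by $2$. Such a curve is a translate of an elliptic subgroup. It dominates both factors, so $E$ and $\sigma E$ are isogenous. Thus $K_E\subset K_f$, and condition (1) of Theorem \ref{main} holds. \qed

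\subsection{Proof of Theorem \ref{cm}}
Any finite subset of $\Q^{\rm cm}$ lies, together with $c$, in a CM field $L$ that is Galois over $\Q$. Complex conjugation $\sigma\in\Gal(L/\Q)$ fixes every infinite place. Since $c$ is not real, $f_c$ and $\sigma f_c$ are not intertwined. Since $4c$ is the value of a regular function on $M_2$, we have $\log^+|c|_v\ll1+m_v(f_c)$ at infinite places. As $c$ is integral, this gives
$$h(f_c)=h(c)=\sum_{v\mid\infty}r_v\log^+|c|_v\ll1+\nu_\sigma(f_c).$$
Theorem \ref{master} therefore applies when $h(c)$ is large, and its constants do not depend on $L$. \qed

\section{Proof of Theorem \ref{abelian}}\label{abelianproof}

Implied constants now depend on $g$ and $N$. Let $\cL$ be a symmetric line bundle defining the polarization, with its canonical metrics $\|\cdot\|_v$ and height $\hhat$. Choose a Galois extension $L/\Q$ of bounded degree, containing $K$, over which $\cL$ is defined and $A$ is semistable.

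The argument used for \eqref{enough} gives $\sigma\in\Gal(L/\Q)$, with $\sigma A$ not isogenous to $A$, and a set $S$ of finite places fixed by $\sigma$, such that
\begin{equation}\label{Sweight}
\sum_{v\in S}r_v\log|\pi_v|_v^{-1}\gg\nu(A).
\end{equation}
At each $v\in S$, either $A$ has bad reduction or $\sigma$ lies in the inertia group.

\subsection{A basis of small sections}
Let $D=n^2\ge4$ and $V=H^0(A,\cL^D)$, so that $\dim V=D^g$. Write $\|s\|_v$ for the supremum norm of a section on $A(\C_v)$.

\begin{lemma}\label{thetabasis}
Over $\Qbar$, the space $V$ has a basis of sections $s$ with $\sum_vr_v\log\|s\|_v\le C\,h(A)$, where $C$ depends only on $g$.
\end{lemma}

\begin{proof}
Let $\theta$ be a nonzero section of $\cL$. The sections $\theta(nx+\tau)$, for $\tau\in A[n]$, are eigenvectors with distinct characters for the action of $A[n]$ on $H^0(A,[n]^*\cL)\cong V$. So they form a basis. Pullback by $[n]$ and torsion translations preserve canonical metrics, up to constants that satisfy the product formula. Thus it suffices to bound $\sum_vr_v\log\|\theta\|_v$.

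This is the standard comparison of canonical and naive metrics. Stratify the moduli of pairs $(A,\cL)$ with a fixed level structure into finitely many affine pieces. We may arrange that over each piece, $\cL^4$ embeds the family in a projective space with first coordinate $\theta^4$, and that multiplication by $2$ is given by quartic forms with no common zero on the fibers. Let $t$ be the point that represents $A$. The Nullstellensatz and Tate's telescoping sum show that the logarithms of the two metrics differ by at most $O(\log^+\|t\|_v)+\gamma_v$. Here the $\gamma_v$ are independent of $t$ and vanish outside the places above a fixed finite set. Summing over $v$ gives the bound $O(1+h(t))$. Finally $h(t)\ll h(A)$, by the comparison of moduli heights with the Faltings height \cite{Pa}.
\end{proof}

\subsection{Local estimates}
Let $V'=H^0(\sigma A,\sigma\cL^D)$. At a finite place, give $V\otimes V'$ the tensor product of the supremum norms.

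\begin{lemma}\label{abelianlocal}
Let $v\in S$. Over $\C_v$, there is a subspace of $V\otimes V'$ of dimension $\gg D^{2g}$ whose elements satisfy
$$\|s(P,\sigma P)\|_v\le|\pi_v|_v^{D/256}\,\|s\|_v\qquad\text{for all }P\in A(L).$$
\end{lemma}

\begin{proof}
{\bf Case (1):} $A$ has good reduction, and $\sigma$ lies in the inertia group. Let $\cA$ be the abelian scheme over the valuation ring. The norms are those defined by $\cA$ and $\sigma\cA$. Choose sections $t,u$ of $\cL^2$ on $\cA$ that are independent modulo $\pi_v$, and put
$$\vartheta=t\otimes\sigma u-u\otimes\sigma t.$$
This section is nonzero on the special fiber of $\cA\times\sigma\cA$, which is integral. So multiplication by $\vartheta$ is an isometry. Since $\sigma$ is the identity modulo $\pi_v$, we have $\|\vartheta(P,\sigma P)\|_v\le|\pi_v|_v$. The multiples of $\vartheta^{\lfloor D/4\rfloor}$ form a subspace of dimension at least $(D/2)^{2g}$ with the required property.

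\smallskip\noindent{\bf Case (2):} $A$ has bad reduction, of toric rank $r\ge1$. We use Raynaud uniformization and non-archimedean theta functions \cite{BL,FRSS,Gu}. There is a tropicalization map $\trop:A(\C_v)\to\R^r/\Lambda$. The polarization gives $\R^r$ a Euclidean norm, and it identifies the lattice $\Lambda$ with the character group of the torus. The uniformization is defined over an unramified extension of $L_v$, so every nonzero $\lambda\in\Lambda$ has $|\lambda|^2\ge\log|\pi_v|_v^{-1}$.

On the uniformizing group, a section of $\cL^D$ has a Fourier expansion indexed by the characters $u\in\Lambda$. Over each $t\in\R^r$ its terms are orthogonal. The canonical metric contributes a quadratic function of $t$ to the logarithm of the norm, and the character contributes a linear one. So the term of character $u$ has supremum norm $c_u\exp(-\frac D2|t-t_u|^2)$ over $t$, where $t_u=t_0-u/D$. By periodicity, $c_u$ depends only on $u$ modulo $D\Lambda$.

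Grouping the characters modulo $D\Lambda$ gives an orthogonal decomposition $V=\bigoplus_aV_a$ over $\C_v$. It is indexed by the $D^r$ points $a$ of a coset of $\frac1D\Lambda/\Lambda$, each summand has dimension $D^{g-r}$, and
$$\|s(P)\|_v\le\exp\Big(-\frac D2\dist(\trop P,a)^2\Big)\|s\|_v\qquad\text{for }s\in V_a.$$

Extend $\sigma$ to an isometry of $\C_v$. Then $\|(\sigma s)(\sigma P)\|_v=\|s(P)\|_v$. So on $V_a\otimes\sigma V_{a'}$, evaluation at $(P,\sigma P)$ has norm at most $\exp(-\frac D4\dist(a,a')^2)$.

Let $\lambda$ be a shortest nonzero vector of $\Lambda$. The $D$ points $a'+k\lambda/D$ are equally spaced on an isometrically embedded circle of length $|\lambda|$. So at most $D/4+1\le D/2$ of them lie at distance less than $|\lambda|/8$ from a given $a$. Hence at least half of the pairs $(a,a')$ have $\dist(a,a')\ge|\lambda|/8$. The sum of the corresponding spaces $V_a\otimes\sigma V_{a'}$ has the required property.
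\end{proof}

\subsection{Conclusion}
Put $R=D^{2g}$, and let $P_1,\dots,P_R\in A(L)$ have height at most $\theta$. Evaluate the products of the sections of Lemma \ref{thetabasis} and their conjugates at the points $(P_k,\sigma P_k)$. Suppose that the resulting $R\times R$ determinant $\Delta$ is nonzero. The product formula gives
$$\sum_vr_v\log\|\Delta\|_v=-2D\sum_k\hhat(P_k)\ge-2DR\theta.$$
At every place, $\|\Delta\|_v$ is at most the product of the supremum norms of the $R$ sections, times $R^R$ if $v$ is infinite. At the places above $S$, Lemmas \ref{linear} and \ref{abelianlocal} improve this bound by a factor $|\pi_v|_v^{cDR}$, with $c\gg1$. By \eqref{Sweight} and Lemma \ref{thetabasis}, there is $c_2\gg1$ such that
$$c_2D\,\nu(A)\le2D\theta+O\big(h(A)+\log D\big).$$
We have $\nu(A)\ge\log3$, because $K_A\ne\Q$. So we may choose $D\ll\rho$ such that the last term is less than $c_2D\nu(A)/2$. Put $\theta=c_2\nu(A)/4$. Then every such determinant vanishes. Hence some nonzero section of $(\cL\boxtimes\sigma\cL)^D$ vanishes at $(P,\sigma P)$ for all $P\in A(L)$ with $\hhat(P)\le\theta$.

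Let $\Sigma$ be the set of pairs $(P,\sigma P)$ with $P\in A(K)$ and $\hhat(P)\le\theta/(4g^2)$. It is finite and contains $0$. Our section vanishes at all sums of $2g$ elements of $\Sigma$. In this situation, Philippon's zero estimate \cite{Ph} provides an abelian subvariety $G\ne A\times\sigma A$ such that the image of $\Sigma$ modulo $G$ has $O(D^{2g})$ elements. Since $A$ is simple and not isogenous to $\sigma A$, the group $G$ is $0$, $A\times0$ or $0\times\sigma A$. In each case $\Sigma$ injects into the quotient. Thus $|\Sigma|\ll\rho^{2g}$, which is the main assertion.

Finally, let $P$ be non-torsion. Some multiple $kP$ with $1\le k\le B\rho^{2g}$ has height greater than $b\,\nu(A)$. Therefore $\hhat(P)\gg\rho^{-4g}\nu(A)\ge\rho^{-4g-1}h(A)$. \qed

\end{document}
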